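\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Mass}{\mathbf{M}}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\lipa}{\operatorname{lip}_a}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of semicontinuity of eigenvalues]{A short proof of the semicontinuity of eigenvalues under intrinsic flat convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Portegies' theorem that the eigenvalues of the Laplace operator are upper semicontinuous under intrinsic flat convergence with convergence of the volumes. Test functions are moved from the limit to the approximating spaces by one explicit infimal convolution, and a dimension count reduces each eigenvalue to a single test function. The argument covers the min-max values of arbitrary integral current spaces and, on infinitesimally Hilbertian spaces, those of the Laplace operator.
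\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of the Laplace operator are among the basic invariants of a closed Riemannian manifold, and one would like to control them when manifolds converge only in a weak sense. Fukaya \cite{Fuk} showed that they are upper semicontinuous under measured Gromov-Hausdorff convergence, and continuous if sectional curvature and diameter stay bounded. Cheeger and Colding \cite{CC} weakened the curvature assumption to a lower Ricci bound.

Sormani and Wenger \cite{SW} introduced another weak notion, intrinsic flat convergence, based on the metric currents of Ambrosio and Kirchheim \cite{AKc}. For this notion Portegies proved the following result. We list eigenvalues with multiplicity as $0=\lambda_0\leq\lambda_1\leq\cdots$.

\begin{theorem}[{\cite[Theorem 1.1]{Por}}]
\label{th:main}
If closed oriented Riemannian manifolds $M_i$ converge in the intrinsic flat sense to a closed oriented Riemannian manifold $M$, and $\Vol(M_i)\to\Vol(M)$, then for every $k$,
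\[
\limsup_{i\to\infty}\lambda_k(M_i)\leq\lambda_k(M).
\]
\end{theorem}

We give a short proof of this theorem and of its two generalizations in \cite{Por}. Theorem \ref{th:minmax} treats the min-max values of arbitrary integral current spaces \cite[Theorems 6.2 and 7.3]{Por}. Theorem \ref{th:hilb} treats the Laplace operator of infinitesimally Hilbertian spaces \cite[Theorem 8.3]{Por}.

As Portegies observed, the spaces can be placed in one metric space in which their mass measures converge weakly. The difficulty is to extend test functions off the limit space while keeping the sharp bound on their energy. In \cite{Por}, the charts of the limit are subdivided by means of Lusin's and Egorov's theorems, the functions are extended near each piece, and the extensions are glued. Jauregui, Perales and Portegies \cite{JPP} later adapted this approach to capacities.

Other tools come from metric measure spaces. Gigli, Mondino and Savar\'e \cite{GMS} bound limits of Cheeger energies using the upper semicontinuity of the asymptotic Lipschitz constant, together with the density theorem of Ambrosio, Gigli and Savar\'e \cite{AGS}. Di Marino, Gigli and Pratelli \cite{DGP} construct extensions that preserve this constant, by inserting in McShane's formula a penalty that depends on the point and on a sequence of scales. De Ponti and Somaglia \cite{DS} do the same for the pointwise slope. Ambrosio, Honda and Portegies \cite{AHP} use the heat flow to move whole families of test functions at once.

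Our proof uses none of these results, but it borrows the use of the asymptotic Lipschitz constant from \cite{GMS} and the idea of a nonlinear penalty from \cite{DGP}. It rests on two observations. First, an approximate extension suffices, and one is given by
\[
F(z)=\min_{y\in K}\{f(y)+\varphi(d(y,z))\}
\]
for a compact set $K$ and an explicit function $\varphi$. As for the Hopf-Lax formula \cite{ACD}, the slope of $F$ is at most $\varphi'(r)$, where $r$ is the distance to a minimizer. Minimality bounds $\varphi(r)/r$ by a difference quotient of $f$. So if $\varphi$ is almost homogeneous of degree one, almost nothing is lost. Second, $F$ need not depend linearly on $f$, because Courant's dimension count selects one function $f$ to which the construction has to be applied.

The paper is organized as follows. Section \ref{se:background} lists the facts about currents that we use, and Section \ref{se:energy} contains the approximation. Sections \ref{se:minmax} and \ref{se:hilb}, which are independent of each other, prove the two semicontinuity theorems. Theorem \ref{th:main} is a case of the second. To define the Laplace operator on a nonsmooth space one needs the energy to be closable. In \cite{Por} this is derived from a Poincar\'e-like inequality, with the remark that a more direct proof is possible. We give a direct proof in the appendix, so that no result of \cite{Por} is assumed.

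\section{Background}
\label{se:background}

\subsection{Currents and intrinsic flat convergence}

Fix $n\geq1$. An $n$-current $T$ on a complete metric space $Z$ acts on tuples $(h,\pi_1,\dots,\pi_n)$ of Lipschitz functions with $h$ bounded \cite{AKc}. Its mass measure $\|T\|$ is a finite Borel measure satisfying
\begin{equation}
\label{eq:mass}
|T(h,\pi_1,\dots,\pi_n)|\leq\prod_{l}\Lip(\pi_l)\int|h|\,d\|T\|,
\end{equation}
and $\Mass(T)=\|T\|(Z)$. If $T$ is integral, then its boundary $\partial T=T(1,\cdot\,,\dots,\cdot)$ also has finite mass, and $\|T\|$ is absolutely continuous with respect to $\Ha^n$ and concentrated on a countably $\Ha^n$-rectifiable set. Weak convergence $T_i\rightharpoonup T$ means convergence on every tuple. It implies \cite[Section 3]{AKc} that
\begin{equation}
\label{eq:lsc}
\|T\|(O)\leq\liminf_{i\to\infty}\|T_i\|(O)\qquad\text{for all open }O\subset Z.
\end{equation}

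About intrinsic flat convergence we need only the embedding theorem \cite[Theorem 4.2]{SW}: if integral current spaces $(X_i,d_i,T_i)$ converge to $(X,d,T)$ in the intrinsic flat sense, then their completions embed isometrically in one complete metric space, in such a way that the images of the $T_i$ converge to the image of $T$ in the flat distance, and hence weakly. All quantities below are invariant under isometric embeddings. Intrinsic flat convergence to a nonzero space with convergence of the masses is therefore a case of the following notion.

\begin{definition}
Nonzero integral $n$-currents $T_i$ on $Z$ converge to a nonzero integral $n$-current $T$ \emph{with their masses} if $T_i\rightharpoonup T$ and $\Mass(T_i)\to\Mass(T)$.
\end{definition}

The supports of the currents are separable, so by the Kuratowski embedding we may and will take $Z=\ell^\infty$. By McShane's theorem, all Lipschitz functions may be taken to be defined on $Z$. We write $\mu=\|T\|$ and $\mu_i=\|T_i\|$, and denote the corresponding $L^2$-norms by $\|\cdot\|_\mu$ and $\|\cdot\|_{\mu_i}$.

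If $T_i\to T$ with their masses, then
\begin{equation}
\label{eq:port}
\limsup_{i\to\infty}\int G\,d\mu_i\leq\int G\,d\mu
\quad\text{for all bounded upper semicontinuous }G.
\end{equation}
Indeed, apply (\ref{eq:lsc}) to the open sets $\{\sup G-G>t\}$, integrate over $t>0$ with Fatou's lemma, and use $\mu_i(Z)\to\mu(Z)$. In particular, integrals of bounded continuous functions converge. This is the portmanteau argument of \cite[Lemma 2.7]{Por}.

\subsection{Rectifiable sets}

By \cite[Lemma 4.1]{AKc}, there are compact sets $A_j\subset\R^n$ and Lipschitz maps $g_j:\R^n\to Z$, bi-Lipschitz on $A_j$, such that the \emph{chart images} $g_j(A_j)$ are disjoint and cover $\mu$-almost all of $Z$. By Kirchheim's theorem \cite{Kir}, for almost every $a\in A_j$ there is a norm $|\cdot|_a$ on $\R^n$ with
\begin{equation}
\label{eq:md}
d(g_j(b),g_j(a))=|b-a|_a+o(|b-a|)\qquad\text{as }b\to a.
\end{equation}
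The tangent space at $x=g_j(a)$ is identified with $(\R^n,|\cdot|_a)$. The tangential differential $df(x)$ of a Lipschitz function $f$ is then the ordinary differential of $f\circ g_j$ at $a$ \cite[Theorems 3.5 and 8.1]{AKr}. It exists $\mu$-a.e., and we write $|df|(x)$ for its dual norm.

\section{The Dirichlet energy}
\label{se:energy}

Following \cite{Por}, we set $E_T(f)=\int|df|^2\,d\mu$, and let $W^{1,2}(\mu)$ be the completion of the bounded Lipschitz functions in the norm $(\|f\|_\mu^2+E_T(f))^{1/2}$. The energy and the $L^2$ inner product extend to $W^{1,2}(\mu)$ by continuity.

\subsection{Two local Lipschitz constants}

For $K\subset Z$ and $x\in K$, put
\[
\dil_x(f|_K)=\limsup_{K\ni y\to x}\frac{|f(y)-f(x)|}{d(x,y)},
\qquad
\lipa f(x)=\lim_{\rho\downarrow0}\Lip(f|_{B_\rho(x)}),
\]
where the first quantity is zero at isolated points of $K$. The second is the asymptotic Lipschitz constant. It is upper semicontinuous on $Z$ and at most $\Lip(f)$.

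\begin{lemma}
\label{le:compare}
Let $f$ be Lipschitz and let $K$ be a finite union of chart images. Then $|df|\leq\lipa f$ holds $\mu$-a.e., and $\dil_x(f|_K)\leq|df|(x)$ for $\mu$-a.e.\ $x\in K$.
\end{lemma}

\begin{proof}
At $\mu$-a.e.\ point $x=g_j(a)$ we have both (\ref{eq:md}) and
\[
f(g_j(b))-f(x)=df(x)(b-a)+o(|b-a|).
\]
Letting $b\to a$ along rays gives the first inequality. The chart images are compact and disjoint, and $g_j$ is bi-Lipschitz on $A_j$. So the points of $K$ near $x$ have the form $g_j(b)$ with $b$ near $a$, which gives the second.
\end{proof}

\subsection{An infimal convolution}

The next lemma passes from the smaller of the two constants to the larger one.

\begin{lemma}
\label{le:conv}
Let $K\subset Z$ be nonempty and compact, and let $f$ be $1$-Lipschitz. For $0<\epsilon\leq1$, define
\[
\varphi(r)=2r\Big(\frac{r}{r+\epsilon}\Big)^{\epsilon},
\qquad
F_\epsilon(z)=\min_{y\in K}\{f(y)+\varphi(d(y,z))\}.
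\]
Then $F_\epsilon$ is $4$-Lipschitz on $Z$, and for every $x\in K$,
\[
|F_\epsilon(x)-f(x)|\leq\epsilon,
\qquad
\limsup_{\epsilon\downarrow0}\,\lipa F_\epsilon(x)\leq\dil_x(f|_K).
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is $C^1$ on $[0,\infty)$, with $\varphi(0)=\varphi'(0)=0$, and $\varphi(r)>r$ for $r>\epsilon$. For $r>0$ we have $\varphi'(r)=\big(1+\frac{\epsilon^2}{r+\epsilon}\big)\varphi(r)/r$, so
\begin{equation}
\label{eq:homog}
0\leq\varphi'(r)\leq(1+\epsilon)\frac{\varphi(r)}{r}\leq4.
\end{equation}
In particular, $F_\epsilon$ is $4$-Lipschitz.

Fix $x\in K$. Choose $z_m\neq w_m$, both tending to $x$, such that the quotients $(F_\epsilon(z_m)-F_\epsilon(w_m))/d(z_m,w_m)$ tend to $\lipa F_\epsilon(x)$. Let $y_m\in K$ be a minimizer for $w_m$. Along a subsequence $y_m\to y$, and by continuity $y$ is a minimizer for $x$. Put $r=d(x,y)$. By the mean value theorem, there are $r_m\to r$ with
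\[
F_\epsilon(z_m)-F_\epsilon(w_m)\leq\varphi(d(y_m,z_m))-\varphi(d(y_m,w_m))\leq\varphi'(r_m)\,d(z_m,w_m).
\]
Hence $\lipa F_\epsilon(x)\leq\varphi'(r)$.

Comparing the minimizer $y$ with the competitor $x$ gives
\[
\varphi(r)\leq f(x)-f(y)\leq r.
\]
Thus $r\leq\epsilon$, and $f(x)-F_\epsilon(x)=f(x)-f(y)-\varphi(r)$ lies in $[0,\epsilon]$. If $r=0$, then $\lipa F_\epsilon(x)=0$. Otherwise (\ref{eq:homog}) yields
\[
\lipa F_\epsilon(x)\leq(1+\epsilon)\frac{f(x)-f(y)}{d(x,y)},
\qquad 0<d(x,y)\leq\epsilon.
\]
Now let $\epsilon\downarrow0$.
\end{proof}

\subsection{Approximation of the energy}

\begin{proposition}
\label{pr:approx}
Let $T_i\to T$ with their masses. For every $f\in W^{1,2}(\mu)$ and $\eta>0$ there is a bounded Lipschitz function $F$ on $Z$ with
\[
\|F-f\|_\mu<\eta,
\qquad
\limsup_{i\to\infty}E_{T_i}(F)<E_T(f)+\eta.
\]
\end{proposition}

\begin{proof}
By density and scaling, we may assume that $f$ is $1$-Lipschitz and that $|f|\leq C$ for some $C$. Let $K$ be a finite union of chart images, and truncate the functions $F_\epsilon$ of Lemma \ref{le:conv} at $\pm C$. This increases neither $\lipa F_\epsilon$ nor $|F_\epsilon-f|$. By Lemma \ref{le:compare} for $T_i$, and by (\ref{eq:port}),
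\[
\limsup_{i\to\infty}E_{T_i}(F_\epsilon)
\leq\limsup_{i\to\infty}\int(\lipa F_\epsilon)^2\,d\mu_i
\leq\int(\lipa F_\epsilon)^2\,d\mu.
\]
The integrands are at most $16$. Fatou's lemma and Lemmas \ref{le:conv} and \ref{le:compare} give
\[
\limsup_{\epsilon\downarrow0}\int(\lipa F_\epsilon)^2\,d\mu\leq E_T(f)+16\,\mu(Z\setminus K).
\]
Moreover, $\|F_\epsilon-f\|_\mu^2\leq\epsilon^2\mu(Z)+4C^2\mu(Z\setminus K)$. Choose first $K$ with $\mu(Z\setminus K)$ small, and then $\epsilon$ small.
\end{proof}

\section{Semicontinuity of min-max values}
\label{se:minmax}

For an arbitrary nonzero integral current, the min-max values of \cite{Por} are
\[
\Lambda_k(T)=\inf\,\max_{1\leq j\leq k}E_T(\phi_j),\qquad k=1,2,\dots,
\]
where the infimum is over all $L^2(\mu)$-orthonormal families $\phi_1,\dots,\phi_k\in W^{1,2}(\mu)$ of functions with mean zero. Given Proposition \ref{pr:approx}, it remains only to orthonormalize, as in \cite{Por}.

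\begin{theorem}
\label{th:minmax}
If $T_i\to T$ with their masses, then $\limsup_i\Lambda_k(T_i)\leq\Lambda_k(T)$ for all $k\geq1$. In particular, this holds for integral current spaces that converge in the intrinsic flat sense to a nonzero limit, with $\Mass(T_i)\to\Mass(T)$.
\end{theorem}

\begin{proof}
Let $\phi_1,\dots,\phi_k$ be admissible for $T$, and let $F_1,\dots,F_k$ be their approximations from Proposition \ref{pr:approx}. As $i\to\infty$, the Gram matrix of $1,F_1,\dots,F_k$ in $L^2(\mu_i)$ tends to their Gram matrix in $L^2(\mu)$. As $\eta\downarrow0$, the latter tends to $\operatorname{diag}(\mu(Z),1,\dots,1)$. So for small $\eta$ and large $i$, the Gram-Schmidt process in $L^2(\mu_i)$ turns $1,F_1,\dots,F_k$ into a constant followed by a family
\[
\psi^i_j=b^i_j+\sum_{l=1}^k a^i_{jl}F_l,\qquad j=1,\dots,k,
\]
that is admissible for $T_i$. The coefficients depend continuously on the Gram matrix, so $\limsup_i|a^i_{jl}-\delta_{jl}|\leq\sigma(\eta)$, where $\sigma(\eta)\to0$ as $\eta\downarrow0$. Since $E_{T_i}^{1/2}$ is a seminorm that vanishes on constants,
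\[
\limsup_{i\to\infty}\Lambda_k(T_i)\leq(1+k\sigma(\eta))^2\Big(\max_jE_T(\phi_j)+\eta\Big).
\]
Let $\eta\downarrow0$ and take the infimum over the $\phi_j$.
\end{proof}

\section{Infinitesimally Hilbertian integral currents}
\label{se:hilb}

A current is called infinitesimally Hilbertian if almost all the norms $|\cdot|_a$ come from inner products. Then $E_T$ is a quadratic form. Its domain $W^{1,2}(\mu)$ is a dense subspace of $L^2(\mu)$; this is classical for manifolds, and follows from Proposition \ref{pr:closable} in general. Thus $E_T$ is the closed form of a nonnegative self-adjoint operator $-\Delta_T$. The min-max values of this operator are
\begin{equation}
\label{eq:CF}
\lambda_k(T)=\inf_V\,\max\{E_T(f):f\in V,\ \|f\|_\mu=1\},\qquad k=0,1,\dots,
\end{equation}
where $V$ runs over the $(k+1)$-dimensional subspaces of $W^{1,2}(\mu)$. They list the eigenvalues below the essential spectrum with multiplicity, and once these are exhausted they equal the bottom of the essential spectrum \cite[Sections 4.4 and 4.5]{Dav}. By density, it suffices in (\ref{eq:CF}) to use subspaces spanned by bounded Lipschitz functions.

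\begin{theorem}
\label{th:hilb}
If $T_i$ and $T$ are infinitesimally Hilbertian and $T_i\to T$ with their masses, then $\limsup_i\lambda_k(T_i)\leq\lambda_k(T)$ for all $k\geq0$. In particular, this holds for infinitesimally Hilbertian integral current spaces that converge in the intrinsic flat sense to a nonzero space of the same kind, with $\Mass(T_i)\to\Mass(T)$.
\end{theorem}

\begin{proof}
Let $V$ be the span of $k+1$ bounded Lipschitz functions on $Z$ that are linearly independent in $L^2(\mu)$, and let $0<\lambda<\limsup_i\lambda_k(T_i)$. It suffices to find $f\in V$ with $\|f\|_\mu=1$ and $E_T(f)\geq\lambda$.

Pass to a subsequence with $\lambda_k(T_i)>\lambda$ for all $i$, and let $P_i$ be the spectral projection of $-\Delta_{T_i}$ for the interval $[0,\lambda]$. By (\ref{eq:CF}), its rank is at most $k$. Hence there are $f_i\in V$ with $P_if_i=0$ and $\|f_i\|_\mu=1$. As $V$ is finite-dimensional, a further subsequence of the $f_i$ converges uniformly on $Z$ to some $f\in V$ with $\|f\|_\mu=1$.

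Take $F$ from Proposition \ref{pr:approx} for this $f$ and some $0<\eta<1$. By the spectral theorem, and because $(I-P_i)f_i=f_i$,
\[
\sqrt{E_{T_i}(F)/\lambda}\;\geq\;\|(I-P_i)F\|_{\mu_i}\;\geq\;\|f_i\|_{\mu_i}-\|F-f_i\|_{\mu_i}.
\]
The right-hand side tends to $1-\|F-f\|_\mu>1-\eta$. Therefore $E_T(f)+\eta\geq\lambda(1-\eta)^2$, and we let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
For the current of integration over a closed oriented Riemannian manifold, the mass measure is the Riemannian volume \cite[Section 2]{SW} and $|df|=|\nabla f|$. So $\Delta_T$ is the Laplace-Beltrami operator, the numbers (\ref{eq:CF}) are its eigenvalues, and Theorem \ref{th:hilb} applies.
\end{proof}

For manifolds, neither the charts nor the appendix are needed: in Proposition \ref{pr:approx} one can take $f$ smooth and $K=M$, so that $\dil_x(f|_K)=|\nabla f|(x)$.

\begin{remark}
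In \cite{Por} the values $\Lambda_k$ are identified with the values $\lambda_k$, but the two can differ when $k\geq2$. If $e_1,e_2$ are orthonormal eigenfunctions on a closed manifold for eigenvalues $0<\lambda_1<\lambda_2$, then the pair $(e_1\pm e_2)/\sqrt2$ shows that $\Lambda_2\leq(\lambda_1+\lambda_2)/2<\lambda_2$. For this reason we have proved Theorem \ref{th:hilb} directly, and have not deduced it from Theorem \ref{th:minmax}.
\end{remark}

\appendix

\section{Closability of the energy}

The proof below is the classical integration by parts, preceded by a truncation that disposes of the boundary term. For the relation between closability and normal currents in Euclidean space, see Alberti, Bate and Marchese \cite{ABM}.

We use the representation of an integral current in \cite[Theorems 9.1 and 9.5, Lemma 9.2]{AKc}. There is a measurable field $\tau$ of nonzero tangent $n$-vectors such that $|\langle\xi_1\wedge\dots\wedge\xi_n,\tau\rangle|\leq C(n)\prod_l|\xi_l|$ for all covectors $\xi_l$, and
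\begin{equation}
\label{eq:rep}
T(h,\pi_1,\dots,\pi_n)=\int h\,\langle d\pi_1\wedge\dots\wedge d\pi_n,\tau\rangle\,d\mu.
\end{equation}

\begin{proposition}
\label{pr:closable}
For every integral current $T$, the natural map $W^{1,2}(\mu)\to L^2(\mu)$ is injective.
\end{proposition}

\begin{proof}
Let $f_m$ be bounded Lipschitz functions such that $f_m\to0$ and $df_m\to\omega$ in $L^2(\mu)$. We must show that the covector field $\omega$ vanishes.

Choose positive $\epsilon_m\to0$ such that the sets $B_m=\{|f_m|\geq\epsilon_m\}$ satisfy $\mu(B_m)\to0$, and let $u_m$ be the truncation of $f_m$ at $\pm\epsilon_m$. Almost everywhere, $|du_m|\leq|df_m|$, and $du_m=df_m$ outside $B_m$. Hence
\[
\|du_m-df_m\|_\mu\leq2\|df_m-\omega\|_\mu+2\|\chi_{B_m}\omega\|_\mu\to0,
\]
so $du_m\to\omega$ in $L^2(\mu)$.

Let $h$ be bounded and Lipschitz, and let $\pi=(\pi_2,\dots,\pi_n)$ be Lipschitz. By (\ref{eq:rep}) and the product rule,
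\[
T(h,u_m,\pi)=\partial T(hu_m,\pi)-T(u_m,h,\pi).
\]
Since $|u_m|\leq\epsilon_m$ everywhere, the right-hand side tends to zero by (\ref{eq:mass}) for $\partial T$ and $T$. By (\ref{eq:rep}), the left-hand side tends to $\int h\,\langle\omega\wedge d\pi_2\wedge\dots\wedge d\pi_n,\tau\rangle\,d\mu$. As the functions $h$ are dense in $L^2(\mu)$, we obtain
\[
\omega\wedge d\pi_2\wedge\dots\wedge d\pi_n=0\qquad\mu\text{-a.e.}
\]
Finally, extend the $n$ components of $(g_j|_{A_j})^{-1}$ to Lipschitz functions on $Z$. Their differentials form a basis of the cotangent space at $\mu$-a.e.\ point of $g_j(A_j)$. Letting $\pi$ run over all choices of $n-1$ of them shows that $\omega=0$ a.e.\ on $g_j(A_j)$, for every $j$.
\end{proof}

\end{document}
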